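\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\II}{\mathbb I}
\newcommand{\JJ}{\mathbb J}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbB}{\mathbb B}
\newcommand{\mm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fX}{\mathfrak X}
\newcommand{\bn}{\mathbf n}
\newcommand{\dd}{\mathbf d}
\newcommand{\bJ}{\mathbf J}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
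\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Mixed multiplicities without linear growth]{Mixed multiplicities of graded families of ideals without linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13H15; Secondary 13A30, 14C17.}

\begin{abstract}
We construct mixed multiplicities, with values in $[0,\infty]$, for graded families of ideals in any Noetherian local ring, with no growth condition on the families. When the completion is generically reduced, they are the coefficients of a limit of truncated lengths. We determine the exact range in which the ``Volume = Multiplicity formula'' holds for all families with a given support. We also show that the symbolic powers of a prime ideal in a polynomial ring can have an infinite mixed multiplicity.
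\end{abstract}
\maketitle

\section{Introduction}

Mixed multiplicities were introduced by Bhattacharya \cite{Bha} for ideals primary to the maximal ideal, and by Katz and Verma \cite{KV} for ideals of positive height. It is natural to replace the powers of an ideal by a \emph{graded family}, that is, a sequence of ideals $\II=\{I_n\}_{n\in\NN}$ with $I_0=R$ and $I_nI_m\subseteq I_{n+m}$.

Let $(R,\mm,k)$ be a Noetherian local ring of dimension $d\ge1$, and let $N(\hat R)$ be the nilradical of its completion. For $\mm$-primary families the theory is well understood. When $\dim N(\hat R)<d$, mixed multiplicities were constructed by Cutkosky, Sarkar and Srinivasan \cite{CSS} for filtrations, and by Cid-Ruiz and Monta\~no \cite[Theorem A]{CRM} for graded families. Cutkosky \cite{Cut26} recently obtained them in every Noetherian local ring, as limits of classical mixed multiplicities.

Now let $\II$ be an $\mm$-primary graded family, and let $\JJ=(\JJ(1),\dots,\JJ(r))$ be arbitrary graded families such that
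$$
\fa:=\mm J(1)_1\cdots J(r)_1\qquad\text{satisfies}\qquad s:=\dim R/\fa<d.
$$
In a domain this only says that the ideals are non-zero. For $\bn\in\NN^r$ put $\bJ_\bn=J(1)_{n_1}\cdots J(r)_{n_r}$ and $\bJ(p)^\bn=J(1)_p^{n_1}\cdots J(r)_p^{n_r}$. A \emph{type} is a vector $(d_0,\dd)\in\NN^{r+1}$ with $d_0+|\dd|=d-1$. One looks for numbers $e_{(d_0,\dd)}(\II\mid\JJ)$, assembled in the polynomial
\begin{equation}\label{eqG}
G(t_0,t_1,\dots,t_r)=\sum_{d_0+|\dd|=d-1}\frac{e_{(d_0,\dd)}(\II\mid\JJ)}{(d_0+1)!\,d_1!\cdots d_r!}\,t_0^{d_0+1}t_1^{d_1}\cdots t_r^{d_r},
\end{equation}
which satisfy
\begin{gather}
\lim_{m\to\infty}\frac{\lambda(\bJ_{m\bn}/I_{mn_0}\bJ_{m\bn})}{m^d}=G(n_0,\bn)\quad\text{for all }(n_0,\bn)\in\NN^{r+1},\tag{L}\label{L}\\
\lim_{p\to\infty}\frac{e_{(d_0,\dd)}(I_p\mid J(1)_p,\dots,J(r)_p)}{p^d}=e_{(d_0,\dd)}(\II\mid\JJ).\tag{M}\label{M}
\end{gather}
The most general result that we know of is \cite[Theorem B]{CRM}; see \cite[\S6]{CMM} and \cite{DT} for related work on homogeneous ideals. It gives \eqref{L} and \eqref{M} when $R$ is analytically irreducible and, for each $(n_0,\bn)$, there is a $c$ such that both
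\begin{align}
\bJ_{m\bn}\cap\mm^{cm}&\subseteq I_{mn_0}\bJ_{m\bn}&&\text{for all }m,\tag{LG}\label{LG}\\
\bJ(p)^{m\bn}\cap\mm^{cpm}&\subseteq I_p^{mn_0}\bJ(p)^{m\bn}&&\text{for all }p,m.\tag{ULG}\label{ULG}
\end{align}
The aim of this paper is to remove these linear growth conditions wherever possible, and to show where it is not.

\medskip\noindent
\emph{1.1 -- Mixed multiplicities of arbitrary graded families.}
The limits \eqref{L} and \eqref{M} can fail to exist because generators of $J(i)_n$ may lie very deep in the $\mm$-adic filtration. Once their contribution is cut off, no growth condition is needed.

\begin{headthm}[Theorems \ref{thm_exists} and \ref{thm_poly}]\label{thmA}
For every type, the limit
\begin{multline*}
e_{(d_0,\dd)}(\II\mid\JJ):=\lim_{\eps\to0^+}\lim_{p\to\infty}\frac1{p^d}\Big(e_{(d_0,\dd)}\big(I_p\mid J(1)_p,\dots,J(r)_p\big)\\
-e_{(0,d_0,\dd)}\big(I_p+\fa^{\lceil\eps p\rceil}\mid I_p,J(1)_p,\dots,J(r)_p\big)\Big)
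\end{multline*}
exists in $[0,\infty]$. If $\dim N(\hat R)<d$, then the polynomial \eqref{eqG} satisfies
$$
G(n_0,\bn)=\lim_{c\to\infty}\lim_{m\to\infty}\frac{\lambda\big((\bJ_{m\bn}+\mm^{cm})/(I_{mn_0}\bJ_{m\bn}+\mm^{cm})\big)}{m^d}
\quad\text{for all }(n_0,\bn)\in\NN^{r+1}.
$$
\end{headthm}

Taking the last two limits in the opposite order gives the left side of \eqref{L}. The condition $\dim N(\hat R)<d$ is necessary even when $J(i)_n=R$; see \cite[Theorem 1.1]{Cut26}.

\medskip\noindent
\emph{1.2 -- Limits without truncation.}
We call $\JJ$ \emph{linearly generated} if $R$ is the localization at a prime of an algebra $\Bbbk[x_1,\dots,x_e]$ of finite type over a field, and for some $D$ each $J(i)_n$ is generated by polynomials in $x_1,\dots,x_e$ of degree at most $Dn$. These polynomials need not be homogeneous.

\begin{headthm}[Theorems \ref{thm_untruncated} and \ref{thm_types}]\label{thmB}
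\ 
\begin{enumerate}
\item[(i)] Suppose that $\dim N(\hat R)<d$. Then all the mixed multiplicities are finite and \eqref{L} holds in each of the following cases:
\begin{center}
{\rm(a)} $s\le1$;\qquad {\rm(b)} $\JJ$ is linearly generated;\qquad {\rm(c)} \eqref{LG} holds.
\end{center}
Formula \eqref{M} holds for every type in cases {\rm(a)} and {\rm(b)}, and in case {\rm(c)} if \eqref{ULG} also holds.
\item[(ii)] In any Noetherian local ring, and for arbitrary families, $e_{(d_0,\dd)}(\II\mid\JJ)$ is finite and \eqref{M} holds whenever $d_0\ge s-1$.
\end{enumerate}
\end{headthm}

Case (c) contains \cite[Theorem B]{CRM}. It drops analytic irreducibility, and it obtains the polynomial without \eqref{ULG}. Cases (a) and (b) include families that violate \eqref{LG} (Example \ref{ex_noLG}). For $s=0$, part (ii) is the convergence theorem of \cite{Cut26}.

\medskip\noindent
\emph{1.3 -- Sharpness.}
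One would like \eqref{L} and \eqref{M} to hold for all families, or at least for symbolic powers in regular rings. Both statements are false.

\begin{headthm}[Propositions \ref{prop_sharp} and \ref{prop_LG}, Theorem \ref{thm_symbolic}]\label{thmC}
Let $r=1$ and $I_n=\mm^n$.
\begin{enumerate}
\item[(i)] Let $R$ be analytically irreducible, and let $\fb\ne0$ be an ideal with $s=\dim R/\fb\ge2$. There is a filtration with $\sqrt{J_n}=\sqrt\fb$ for $n\ge1$ such that the limit in \eqref{L} does not exist at $(1,1)$, and the limit in \eqref{M} exists for no type with $d_0\le s-2$.
\item[(ii)] Condition \eqref{LG} alone does not imply \eqref{M}.
\item[(iii)] For every $d\ge13$ there is a homogeneous prime $\fP\subset\CC[x_1,\dots,x_d]$ of height three whose symbolic powers have an infinite mixed multiplicity at the origin. In particular, $\lambda(\fP^{(n)}/\mm^n\fP^{(n)})/n^d\to\infty$.
\end{enumerate}
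\end{headthm}

Thus the bounds $s\le1$ and $d_0\ge s-1$ in Theorem \ref{thmB} are optimal. In particular, for an analytically irreducible ring, the conclusion of \cite[Theorem B]{CRM} holds for all families of non-zero ideals if and only if $d\le2$.

Freitas and Jorge P\'erez \cite{FJ} study a different invariant of graded families, the multiplicity sequence. They prove that its first non-trivial term converges and that higher terms can diverge, already in dimension two. Superlinear growth of the regularity of symbolic powers of primes was recently established in \cite{Reg}, and we claim no novelty for the superlinear degrees visible in Lemma \ref{lem_surface}. The content of (iii) is the growth of lengths.

\medskip\noindent
\emph{1.4 -- Methods, notation and organization.}
We combine the limit theorem of Cutkosky and Landsittel \cite{CL} with the degree functions of Rees \cite{Rees}. The cutoff in Theorem \ref{thmA} is modeled on the non-pluripolar products of \cite{BEGZ}. The use of a curve on an abelian surface in Theorem \ref{thmC} follows an idea of Cutkosky, Ein and Lazarsfeld \cite{CEL}.

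We write $\lambda$ for length and $L^{[j]}$ for $j$ copies of an ideal $L$, and we set $0\cdot\infty=0$. For an $\mm$-primary ideal $I$, the number $e_{(d_0,\dd)}(I\mid J_1,\dots,J_r)/d_0!\cdots d_r!$ is the coefficient of $u_0^{d_0}\cdots u_r^{d_r}$ in the Hilbert polynomial of $I^{u_0}J_1^{u_1}\cdots J_r^{u_r}/I^{u_0+1}J_1^{u_1}\cdots J_r^{u_r}$. Section \ref{sec_trunc} contains the main estimate. Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} are proved in Sections \ref{sec_exist}, \ref{sec_untrunc} and \ref{sec_sharp}, respectively.

\section{Truncated lengths and degree functions}\label{sec_trunc}

This section compares two cutoffs, one for lengths and one for multiplicities. The comparison is Theorem \ref{thm_main}.

\begin{setup}\label{setup}
Let $(R,\mm,k)$ be a Noetherian local ring of dimension $d\ge1$. Let $\II$ be an $\mm$-primary graded family, and fix $a$ with $\mm^a\subseteq I_1$. Let $\JJ(1),\dots,\JJ(r)$ be graded families, and let $\fa\subseteq\mm\cap J(1)_1\cap\dots\cap J(r)_1$ be any ideal with $s:=\dim R/\fa<d$. Fix $f\in\fa$ with $\dim R/fR<d$.

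For a type $\delta=(d_0,\dd)$, an integer $p\ge1$ and $\eps>0$, put $K_{p,\eps}=I_p+\fa^{\lceil\eps p\rceil}$ and
\begin{align*}
e_\delta(p)&=e_{(d_0,\dd)}(I_p\mid J(1)_p,\dots,J(r)_p),\\
\tau_\delta(p,\eps)&=e_{(0,d_0,\dd)}(K_{p,\eps}\mid I_p,J(1)_p,\dots,J(r)_p),\\
e_\delta(p,\eps)&=e_\delta(p)-\tau_\delta(p,\eps).
\end{align*}
Let $G_p$ and $G_{p,\eps}$ be the polynomials formed as in \eqref{eqG} from the $e_\delta(p)$ and the $e_\delta(p,\eps)$. Given $(n_0,\bn)\in\NN^{r+1}$, we use the four graded families
$$
B_m=\bJ_{m\bn},\qquad A_m=I_{mn_0}B_m,\qquad B'_m=\bJ(m)^\bn,\qquad A'_m=I_m^{n_0}B'_m.
$$
\end{setup}

We use the following standard facts about mixed multiplicities of ideals $J_i$ with $\dim R/J_i<d$. They are unchanged by a flat local extension $R\to R'$ such that $\mm R'$ is the maximal ideal. They satisfy the associativity formula \cite[Theorem 3.2]{VT}
\begin{equation}\label{assoc}
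e_\delta(I\mid J_1,\dots,J_r)=\sum_{\dim R/\fp=d}\lambda(R_\fp)\,e_\delta\big(I(R/\fp)\mid J_1(R/\fp),\dots,J_r(R/\fp)\big).
\end{equation}
Finally, summing the Hilbert polynomial gives
\begin{equation}\label{eqGp}
G_p(n_0,\bn)=\lim_{m\to\infty}\lambda\big((B'_p)^m/(A'_p)^m\big)/m^d.
\end{equation}

\subsection{Truncated lengths}
For a submodule $U$ of a finitely generated module $M$, put $\ell_N(U;M)=\lambda(M/(U+\mm^NM))$. For an ideal $A$, put $\ell_N(A)=\ell_N(A;R)$. If $A\subseteq B$ are ideals, then
\begin{equation}\label{eqtrunc}
\ell_N(A)-\ell_N(B)=\lambda\big(B/(A+B\cap\mm^N)\big).
\end{equation}
This number is non-decreasing in $N$ and at most $\lambda(B/A)$.

\begin{lemma}\label{lem_error}
Let $M$ and $M'$ be finitely generated $R$-modules.
\begin{enumerate}
\item[(i)] Let $g\in R$ satisfy $\dim R/gR<d$. There is a constant $C$ such that, whenever $U\subseteq U'\subseteq M$ and $g^qU'\subseteq U$, we have $0\le\ell_N(U;M)-\ell_N(U';M)\le CqN^{d-1}$ for all $N\ge1$.
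\item[(ii)] Suppose that $M_\fp\cong M'_\fp$ whenever $\dim R/\fp=d$. There is a constant $C$ such that $|\ell_N(AM;M)-\ell_N(AM';M')|\le CN^{d-1}$ for all ideals $A$ and all $N\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The difference is at most the length of the kernel of $g^q$ on $M/(U+\mm^NM)$. This equals the length of the cokernel, which is at most $q\,\lambda(M/(g,\mm^N)M)$.

(ii) There is a map $M\to M'$ whose cokernel $Z$ has dimension less than $d$. Hence $\ell_N(AM';M')\le\ell_N(AM;M)+\lambda(Z/\mm^NZ)$. The situation is symmetric in $M$ and $M'$.
\end{proof}

\begin{proposition}\label{prop_T}
Suppose that $\dim N(\hat R)<d$. Let $\bbA$ be any graded family with $\dim R/A_1<d$, and let $c\ge1$ be an integer. Then the following limits exist and are equal:
$$
T_c(\bbA):=\lim_{m\to\infty}\frac{\ell_{cm}(A_m)}{m^d}=\lim_{p\to\infty}\lim_{m\to\infty}\frac{\ell_{cpm}(A_p^m)}{(pm)^d}.
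$$
Moreover, let $\bbA'\subseteq\bbA$ be a graded family with $\dim R/A'_1<d$. If for each $p$ we have $A_p^u\subseteq A'_{pu}$ for infinitely many $u$, then $T_c(\bbA')=T_c(\bbA)$.
\end{proposition}
\begin{proof}
We may assume that $R$ is complete. By Lemma \ref{lem_error}(ii), applied to $R$ and $\bigoplus_{\dim R/\fp=d}R/\fp$, we may assume that it is a domain. Apply \cite[Theorem 4.1]{CL} to the pairs $A_m\cap\mm^{cm}\subseteq A_m$ and $A_p^m\cap\mm^{cpm}\subseteq A_p^m$. It states that the limits
$$
\lim_m\frac{\lambda(A_m/A_m\cap\mm^{cm})}{m^d}\qquad\text{and}\qquad\lim_p\lim_m\frac{\lambda(A_p^m/A_p^m\cap\mm^{cpm})}{(pm)^d}
$$
exist and agree. Since $\ell_N(A)=\lambda(R/\mm^N)-\lambda(A/A\cap\mm^N)$, the first claim follows. For the second, note that $T_c(\bbA)\le T_c(\bbA')\le\lim_u\ell_{cpu}(A_p^u)/(pu)^d$, and let $p\to\infty$.
\end{proof}

In Setup \ref{setup}, we have $A'_m\subseteq A_m$, and $A_p^u\subseteq A'_{pu}$ whenever $u$ is divisible by all the non-zero $n_i$. The same holds for $\bbB'\subseteq\bbB$. So, if $\dim N(\hat R)<d$, the limits
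$$
V_c(n_0,\bn):=\lim_{m\to\infty}\frac{\ell_{cm}(A_m)-\ell_{cm}(B_m)}{m^d},\quad
V_{c,p}(n_0,\bn):=\lim_{m\to\infty}\frac{\ell_{cpm}((A'_p)^m)-\ell_{cpm}((B'_p)^m)}{(pm)^d}
$$
exist, are non-decreasing in $c$, and satisfy
\begin{equation}\label{eqV}
\lim_{p\to\infty}V_{c,p}(n_0,\bn)=V_c(n_0,\bn).
\end{equation}

\subsection{Degree functions}
For the rest of this section $R$ is a complete local domain. A \emph{model} is the normalized blow-up $Y$ of a non-zero ideal. Let $\mathcal V$ be the set of valuations $v=\operatorname{ord}_E$, where $E$ is a prime divisor in the closed fiber of some model. By the dimension formula, $E$ is a projective $k$-scheme of dimension $d-1$. For non-zero ideals $L_1,\dots,L_d$, choose a model containing $E$ on which they are all invertible, and put
$$
\deg_v(L_2,\dots,L_d)=(L_2\OO_Y\cdots L_d\OO_Y\cdot E),\qquad
\langle L_1,\dots,L_d\rangle=\sum_{v\in\mathcal V}v(L_1)\deg_v(L_2,\dots,L_d).
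$$
The number $\deg_v$ is symmetric, and additive in each entry with respect to products of ideals. It is non-negative, because the sheaves $L_i\OO_Y$ are globally generated. By the projection formula it is independent of $Y$, and it vanishes unless $v$ is a divisor on every model on which $L_2,\dots,L_d$ are invertible. In particular, the sum is finite. We refer to \cite[Chapter 2]{Ful} for these intersection numbers.

\begin{lemma}\label{lem_deg}
\ 
\begin{enumerate}
\item[(i)] If $I$ is $\mm$-primary, then $e_{(d_0,\dd)}(I\mid J_1,\dots,J_r)=\langle I,I^{[d_0]},J_1^{[d_1]},\dots,J_r^{[d_r]}\rangle$.
\item[(ii)] If $L_1$ is $\mm$-primary, then $\langle L_1,\dots,L_d\rangle$ is unchanged by any permutation that leaves an $\mm$-primary ideal in the first position. Hence it does not decrease when an $\mm$-primary entry is replaced by a smaller $\mm$-primary ideal.
\item[(iii)] The number $\deg_v(L_2,\dots,L_d)$ is unchanged if $L_i$ is replaced by $L_i+\fb$, where $v(\fb)>v(L_i)$.
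\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $Y_0$ be the blow-up of $IJ_1\cdots J_r$, and let $F_0$ be the Cartier divisor defined by $I$. The Hilbert polynomial defining the left side is $\chi(\OO_{F_0}\otimes I^{u_0}J_1^{u_1}\cdots J_r^{u_r}\OO_{Y_0})$. The cycle $[F_0]$ is the push-forward of $\sum_E\operatorname{ord}_E(I)E$ from the normalization. Now apply asymptotic Riemann--Roch and the projection formula.

(ii) Suppose that $L_1$ and $L_2$ are $\mm$-primary. For $B=L_1^{u_1}\cdots L_d^{u_d}$ we have
$$
\lambda(L_2B/L_1L_2B)-\lambda(B/L_1B)=\lambda(L_1B/L_1L_2B)-\lambda(B/L_2B).
$$
Compare the coefficients of $u_3\cdots u_d$ and use (i). Monotonicity is clear in the first entry.

(iii) The elements of $\fb$ restrict to zero in the line bundle $(L_i+\fb)\OO_Y|_E$. So the map $L_i\OO_Y|_E\to(L_i+\fb)\OO_Y|_E$ is surjective, and hence an isomorphism.
\end{proof}

Put $w_{p,\eps}(v)=v(I_p)-v(K_{p,\eps})=\max\{v(I_p)-\lceil\eps p\rceil v(\fa),0\}$. Lemma \ref{lem_deg}(i) gives
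\begin{equation}\label{eqweight}
e_\delta(p,\eps)=\sum_{v\in\mathcal V}w_{p,\eps}(v)\deg_v\big(I_p^{[d_0]},J(1)_p^{[d_1]},\dots,J(r)_p^{[d_r]}\big).
\end{equation}
Since $\mm^{ap}\subseteq I_p$, we also have
\begin{equation}\label{eqgood}
w_{p,\eps}(v)>0\quad\Longrightarrow\quad v(\fa)<(a/\eps)\,v(\mm).
\end{equation}

We can now prove the main estimate. What matters is that it is uniform in $p$.

\begin{theorem}\label{thm_main}
Assume Setup \ref{setup}, with $R$ a complete domain. There is a constant $C$, depending only on $R$ and $f$, such that for all $(n_0,\bn)$, $p$, $\eps$ and $c$:
\begin{enumerate}
\item[(i)] $V_{c,p}(n_0,\bn)\le G_{p,\eps}(n_0,\bn)/p^d+Cn_0c^{d-1}\lceil\eps p\rceil/p$;
\item[(ii)] $G_{p,\eps}(n_0,\bn)/p^d\le V_{c,p}(n_0,\bn)$ if $c\ge an_0+a|\bn|/\eps$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that $n_0>0$. Put $I=I_p$, $J=\bJ(p)^\bn$, $q=\lceil\eps p\rceil$, $w=w_{p,\eps}$ and $N=cpm$. The constants in $O(\cdot)$ are independent of $m$. Let $\overline R$ be the normalization of $R$, and let $Y$ be the normalized blow-up of $IJ$. Let $F'=\sum_Ew(\operatorname{ord}_E)E$, summed over the components of the closed fiber. Consider the ideals of $\overline R$
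$$
U_{j,m}=H^0(Y,I^jJ^m\OO_Y),\qquad U'_{j,m}=H^0\big(Y,I^jJ^m\OO_Y\otimes\OO_Y(-F')\big).
$$
Since $Y$ is normal, membership in them is checked along prime divisors. We have $w(v)\le v(I)\le w(v)+qv(f)$, and $I\OO_Y$ is trivial away from the closed fiber. Therefore
\begin{equation}\label{eqsandwich}
f^qU'_{j,m}\subseteq U_{j+1,m}\subseteq U'_{j,m}\subseteq U_{j,m}.
\end{equation}

The scheme $Y$ is finite over a product of two projective spaces over $R$, with $I\OO_Y$ and $J\OO_Y$ the pull-backs of the two hyperplane bundles. By Serre vanishing, there is a $j_1$ such that $\lambda(U_{j,m}/U'_{j,m})=\chi(\OO_{F'}\otimes I^jJ^m\OO_Y)$ for $j,m\ge j_1$. This is a polynomial in $(j,m)$ of degree at most $d-1$, whose part of degree $d-1$ is
$$
\frac1{(d-1)!}\sum_vw(v)\deg_v\big((I^jJ^m)^{[d-1]}\big).
$$
Expanding by additivity, using \eqref{eqweight} and summing over $j$, we get
\begin{equation}\label{eqsum1}
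\sum_{j_1\le j<mn_0}\lambda(U_{j,m}/U'_{j,m})=G_{p,\eps}(n_0,\bn)\,m^d+O(m^{d-1}).
\end{equation}

Write $\bar\ell(U)=\ell_N(U;\overline R)$. The ring $\bigoplus U_{j,m}$ is the normalization of the bigraded Rees algebra of $I$ and $J$, so it is finite over that algebra. A homogeneous element of the conductor gives $0\ne h\in R$ with $hU_{j,m}\subseteq I^jJ^m$ for all $j,m$. By Lemma \ref{lem_error}, $\bar\ell(U_{j,m})=\ell_N(I^jJ^m)+O(m^{d-1})$ uniformly in $j$. Also, a fixed non-zero element of $I$ multiplies $U_{j,m}$ into $U_{j+1,m}$, so finitely many values of $j$ can be ignored. Thus
\begin{equation}\label{eqsum2}
\sum_{j_1\le j<mn_0}\big(\bar\ell(U_{j+1,m})-\bar\ell(U_{j,m})\big)=\ell_N(I^{mn_0}J^m)-\ell_N(J^m)+O(m^{d-1}).
\end{equation}
By \eqref{eqsandwich} and Lemma \ref{lem_error}(i), with $C$ depending only on $R$ and $f$,
$$
0\le\bar\ell(U_{j+1,m})-\bar\ell(U'_{j,m})\le CqN^{d-1},\qquad
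\bar\ell(U'_{j,m})-\bar\ell(U_{j,m})\le\lambda(U_{j,m}/U'_{j,m}).
$$
Sum over $j$, divide by $(pm)^d$ and let $m\to\infty$. In view of \eqref{eqsum1} and \eqref{eqsum2}, this proves (i).

For (ii) it suffices to show that the last inequality is an equality for $j<mn_0$, that is, $U_{j,m}\cap\mm^N\overline R\subseteq U'_{j,m}$. Let $v$ correspond to a component of $F'$. Since $\fa^p\subseteq J(i)_p$, \eqref{eqgood} gives
$$
v(I^jJ^m)+w(v)\le v(I^{j+1}J^m)\le pm\big(an_0\,v(\mm)+|\bn|\,v(\fa)\big)\le Nv(\mm).
$$
The inclusion follows.
\end{proof}

\section{Existence of mixed multiplicities of graded families}\label{sec_exist}

We first construct the coefficients, which requires no hypothesis on the ring.

\begin{theorem}\label{thm_exists}
Assume Setup \ref{setup}, and let $\delta$ be a type. For each $\eps>0$, the limit $e^\eps_\delta:=\lim_pe_\delta(p,\eps)/p^d$ exists and is finite and non-negative. It does not decrease as $\eps$ decreases. The number $\lim_{\eps\to0^+}e^\eps_\delta\in[0,\infty]$ is independent of the choice of $\fa$.
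\end{theorem}
\begin{proof}
By \eqref{assoc} we may assume that $R$ is a complete domain. Non-negativity and monotonicity follow from \eqref{eqweight}.

Fix an integer $c\ge\max\{a,a/\eps\}$ and put $J(i)^*_p=\sum_{j=0}^pJ(i)_j\mm^{c(p-j)}$. This is a graded family whose $p$-th member contains $\mm^{cp}$. If $w_{p,\eps}(v)>0$ and $j<p$, then \eqref{eqgood} gives
$$
v\big(J(i)_j\mm^{c(p-j)}\big)>v\big(J(i)_j\fa^{p-j}\big)\ge v(J(i)_p).
$$
By Lemma \ref{lem_deg}(iii), we may replace $J(i)_p$ by $J(i)_p^*$ in \eqref{eqweight}. Writing $\mathbf L_p$ for the list $I_p^{[d_0]},(J(1)_p^*)^{[d_1]},\dots,(J(r)_p^*)^{[d_r]}$, we get
\begin{equation}\label{eqdiff}
e_\delta(p,\eps)=\langle I_p,\mathbf L_p\rangle-\langle K_{p,\eps},\mathbf L_p\rangle.
\end{equation}
All the entries are now $\mm$-primary or the unit ideal, and a bracket with a unit entry is zero. We show that both terms converge after division by $p^d$, in the spirit of \cite{Cut26}.

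Each sequence $\{L_p\}$ occurring in \eqref{eqdiff} has the following property: for every $u\ge1$ there is a $C_u$ with
\begin{equation}\label{eqsub}
v(L_p)\le(p/u)\,v(L_u)+C_uv(\mm)\qquad\text{for all }p\ge1,\ v\in\mathcal V.
\end{equation}
For the graded families, this follows from $L_p\supseteq L_u^{\lfloor p/u\rfloor}\mm^{cu}$. For $L_p=K_{p,\eps}$, it follows from the case of $\II$ if $v(K_{u,\eps})=v(I_u)$. Otherwise $v(K_{u,\eps})=\lceil\eps u\rceil v(\fa)\le au\,v(\mm)$, and then
$$
v(K_{p,\eps})\le(\eps p+1)v(\fa)\le(p/u)\,v(K_{u,\eps})+au\,v(\mm).
$$
Let $b_p$ be either term of \eqref{eqdiff}. Move the entries to the first position one at a time, using Lemma \ref{lem_deg}(ii), and apply \eqref{eqsub}. For fixed $u$ this gives $b_p\le(p/u)^db_u+O(p^{d-1})$. Hence $\limsup_pb_p/p^d\le\inf_ub_u/u^d$, and the limit exists.

For independence of $\fa$, it is enough to compare $\fa$ with a non-zero ideal $\fa'\subseteq\fa$. We mark the objects attached to $\fa'$ with a prime. Clearly $e'_\delta(p,\eps)\le e_\delta(p,\eps)$. Conversely, for $\eta>0$ we have $w_{p,\eps}(v)\le v(I_p)=w'_{p,\eta}(v)+v(K'_{p,\eta})$. Summing over the $v$ with $w_{p,\eps}(v)>0$ gives
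$$
e_\delta(p,\eps)\le e'_\delta(p,\eta)+\langle K'_{p,\eta},\mathbf L_p\rangle\le e'_\delta(p,\eta)+(cp)^{d-1}\lceil\eta p\rceil\langle\fa',\mm^{[d-1]}\rangle.
$$
Divide by $p^d$, and let $p\to\infty$, $\eta\to0$ and $\eps\to0$, in this order.
\end{proof}

\begin{definition}
The \emph{mixed multiplicity of $\JJ$ of type $\delta$ with respect to $\II$} is $e_\delta(\II\mid\JJ):=\lim_{\eps\to0^+}e^\eps_\delta\in[0,\infty]$. From now on, $G$ denotes the polynomial \eqref{eqG} with these coefficients.
\end{definition}

\begin{theorem}\label{thm_poly}
Assume Setup \ref{setup} and $\dim N(\hat R)<d$. For every $(n_0,\bn)\in\NN^{r+1}$,
$$
G(n_0,\bn)=\lim_{c\to\infty}V_c(n_0,\bn)\le\liminf_{m\to\infty}\frac{\lambda(\bJ_{m\bn}/I_{mn_0}\bJ_{m\bn})}{m^d}.
$$
\end{theorem}
\begin{proof}
The inequality follows from \eqref{eqtrunc}. By \eqref{assoc} and Lemma \ref{lem_error}(ii), each side of the equality is the sum of the corresponding numbers for the $d$-dimensional domains $\hat R/\fp$. So we may assume that $R$ is a complete domain.

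Let $G^\eps$ be the polynomial formed from the $e_\delta^\eps$. Letting $p\to\infty$ in Theorem \ref{thm_main} and using \eqref{eqV}, we obtain
$$
V_c(n_0,\bn)-Cn_0c^{d-1}\eps\ \le\ G^\eps(n_0,\bn)\ \le\ \sup_{c'}V_{c'}(n_0,\bn).
$$
Let $\eps\to0$, and then $c\to\infty$.
\end{proof}

The definition also gives an exact criterion for \eqref{M}.

\begin{corollary}\label{cor_tail}
Assume Setup \ref{setup}. Then $e_\delta(\II\mid\JJ)\le\liminf_pe_\delta(p)/p^d$. Moreover, $e_\delta(\II\mid\JJ)$ is finite and \eqref{M} holds for $\delta$ if and only if
\begin{equation}\label{eqtail}
\lim_{\eps\to0^+}\limsup_{p\to\infty}\tau_\delta(p,\eps)/p^d=0.
\end{equation}
\end{corollary}
\begin{proof}
For each $\eps$ we have $e_\delta(p)/p^d=e^\eps_\delta+\tau_\delta(p,\eps)/p^d+o(1)$, with $\tau_\delta(p,\eps)\ge0$ and $e_\delta^\eps<\infty$.
\end{proof}

\section{Limits without truncation}\label{sec_untrunc}

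In this section we prove Theorem \ref{thmB}. The first lemma says that, when the support is a curve, truncation loses arbitrarily little.

\begin{lemma}\label{lem_curve}
Suppose that $\dim N(\hat R)<d$. Let $\bbA\subseteq\bbB$ be any graded families such that $\dim R/A_1\le\min\{1,d-1\}$ and, for some $b$, $\mm^{bn}B_n\subseteq A_n$ for all $n$. For every $\eta>0$ there are $c$ and $p_0$ such that
$$
\lambda(B_p^m/A_p^m)\le\ell_{cpm}(A_p^m)-\ell_{cpm}(B_p^m)+2b\eta(pm)^d\qquad\text{for all }p\ge p_0,\ m\ge1.
$$
\end{lemma}
\begin{proof}
We may assume that $R$ is complete. If $A_1$ contains some $\mm^c$, there is nothing to prove. So let $\dim R/A_1=1$, and let $y\in\mm$ be a parameter of $R/A_1$. For a finitely generated module $M$ supported on $V(A_1)$, put
$$
\rho(M)=\lambda(M/yM)-\lambda(0:_My)=\sum_\fp\lambda(M_\fp)\,\lambda(R/(\fp,y)),
$$
where $\fp$ runs over the minimal primes of $A_1$.

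For each such $\fp$, either $\dim R_\fp<d-1$, or $R_\fp$ has dimension $d-1$ and, by excellence, satisfies the hypothesis of Proposition \ref{prop_T}. Apply that proposition in the latter rings, with $c$ large. We get
$$
\rho_0:=\lim_{n}\frac{\rho(R/A_n)}{n^{d-1}}=\lim_{n}\lim_{u}\frac{\rho(R/A_n^u)}{(nu)^{d-1}}.
$$
By Minkowski's inequality for multiplicities in $R_\fp$ \cite[Corollary 17.7.3]{HS}, the double limit is unchanged if $A_n$ is replaced by $A_1A_n$. So we can fix $n$ such that $L=A_1A_n$ satisfies $\rho(R/L^u)\le(\rho_0+\eta)(nu)^{d-1}$ for $u\gg0$.

Let $p\ge n^2$ and $u=\lfloor p/n\rfloor$. Then $L^u\subseteq A_1^{p-nu}A_n^u\subseteq A_p$. Choose $b'$ such that $y^{b'}$ kills $H^0_\mm(\operatorname{gr}_LR)$. Then $y^{b'um}$ kills $H^0_\mm(R/L^{um})$. With $j=b'pm$, the module $M'=y^j(R/L^{um})$ therefore has no $y$-torsion, and it surjects onto $M=y^j(R/A_p^m)$. For $p\gg0$ and all $m\ge1$, we deduce
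$$
\lambda(0:_My)\le\lambda(M'/yM')-\rho(M)\le\rho(R/L^{um})-\rho(R/A_{pm})\le2\eta(pm)^{d-1}.
$$

Choose $c$ with $\mm^c\subseteq(A_1,y^{b'})^2$, so that $\mm^{cpm}\subseteq A_p^m+(y^j)$. The difference between $\lambda(B_p^m/A_p^m)$ and $\ell_{cpm}(A_p^m)-\ell_{cpm}(B_p^m)$ is the length of
$$
\big(B_p^m\cap(A_p^m+\mm^{cpm})\big)/A_p^m\ \subseteq\ (0:_My^{bpm}).
$$
This length is at most $bpm\cdot\lambda(0:_My)$.
\end{proof}

\begin{theorem}\label{thm_untruncated}
Assume Setup \ref{setup} and $\dim N(\hat R)<d$. The coefficients of $G$ are finite and \eqref{L} holds if {\rm(a)} $s\le1$, or {\rm(b)} $\JJ$ is linearly generated, or {\rm(c)} \eqref{LG} holds. Formula \eqref{M} holds for all types in cases {\rm(a)} and {\rm(b)}, and in case {\rm(c)} if \eqref{ULG} also holds.
\end{theorem}
\begin{proof}
The coefficients of $G$ are finite as soon as $G(1,\dots,1)$ is. In that case, \eqref{M} holds for all types if and only if $G_p/p^d\to G$ pointwise on $\NN^{r+1}$. Fix $(n_0,\bn)$; all polynomials below are evaluated at this point.

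(c) By \eqref{eqtrunc} and \eqref{LG}, the limit in \eqref{L} exists and equals $V_c<\infty$ for all $c\gg0$. So it equals $G$, by Theorem \ref{thm_poly}. Under \eqref{ULG}, \eqref{eqGp} gives $G_p/p^d=V_{c,p}$ for $c\gg0$ and all $p$, and we conclude by \eqref{eqV}.

(a) Let $b=an_0$ and $\eta>0$. Lemma \ref{lem_curve}, for $\bbA\subseteq\bbB$ and $m=1$, gives a $c$ with
$$
\limsup_p\lambda(B_p/A_p)/p^d\le V_c+2b\eta\le G+2b\eta.
$$
With Theorem \ref{thm_poly}, this proves finiteness and \eqref{L}. The same lemma, for $\bbA'\subseteq\bbB'$ and $m\to\infty$, gives a $c$ with $G_p/p^d\le V_{c,p}+2b\eta$ for $p\gg0$. Now \eqref{M} follows from \eqref{eqV} and Corollary \ref{cor_tail}.

(b) Enlarge $\Bbbk$ inside $R$ by adjoining lifts of a transcendence basis of $k/\Bbbk$. We may then assume that $[k:\Bbbk]<\infty$ and that $S=\Bbbk[x_1,\dots,x_e]$ is a subring of $R$, so $\dim S=d$. Let $S_{\le j}$ be the span of the monomials of degree at most $j$. For an ideal $B$ of $R$, put $h_B(j)=\dim_\Bbbk(B\cap S_{\le j})$.

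Choose $a'$ such that $S_{\le a'}$ surjects onto $k$ and contains generators of $\mm$. Then $S_{\le a'N}$ surjects onto $R/\mm^N$, and any ideal $L\supseteq\mm^N$ is generated by elements of $S_{\le a'N}$. If $B$ is generated by elements of $S_{\le j_1}$, it follows that
\begin{equation}\label{eqh}
[k:\Bbbk]\,\lambda(B/LB)=h_B(j)-h_{LB}(j)\qquad\text{for all }j\ge j_1+a'N.
\end{equation}

We first prove \eqref{eqtail}. By \eqref{assoc}, we may assume for this purpose that $S$ is a domain. Take $0\ne g\in\fa\cap S_{\le b}$ for some $b$, and put $q=\lceil\eps p\rceil$ and $B=(K_{p,\eps}I_pJ(1)_p\cdots J(r)_p)^m$. Equation \eqref{eqh} applies with $L=K_{p,\eps}$ and $j=c'pm$, where $c'$ is independent of $p$, $m$ and $\eps$. Since $g^q\in K_{p,\eps}$,
$$
\lambda(B/K_{p,\eps}B)\le h_B(j)-h_B(j-bq)\le\dim S_{\le j}-\dim S_{\le j-bq}\le C'q(pm)^{d-1},
$$
with $C'$ independent of $p$, $m$ and $\eps$. Letting $m\to\infty$ gives $\tau_\delta(p,\eps)\le(d-1)!\,C'qp^{d-1}$. By Corollary \ref{cor_tail}, $G$ is finite and \eqref{M} holds.

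It remains to prove \eqref{L}. Let $\widetilde S=\bigoplus_jS_{\le j}t^j\subseteq S[t]$. This is a standard graded $\Bbbk$-algebra of dimension $d+1$, reduced at its primes of dimension $d+1$. So Proposition \ref{prop_T} applies to its localization at the irrelevant ideal. For an ideal $B$ of $R$, put $\widetilde B=\bigoplus_j(B\cap S_{\le j})t^j$. This operation takes graded families to graded families. Summing \eqref{eqh} over $cm\le j<(c+1)m$, for a fixed large $c$, gives
$$
[k:\Bbbk]\,m\,\lambda(B_m/A_m)=(\ell_{(c+1)m}-\ell_{cm})(\widetilde{A_m})-(\ell_{(c+1)m}-\ell_{cm})(\widetilde{B_m}).
$$
Hence $\lim_m\lambda(B_m/A_m)/m^d$ exists and equals
\begin{equation}\label{eqhomog}
[k:\Bbbk]^{-1}\big((T_{c+1}-T_c)(\widetilde\bbA)-(T_{c+1}-T_c)(\widetilde\bbB)\big).
\end{equation}
The same identity holds with $(A'_p)^m$, $(B'_p)^m$ and $pm$ in place of $A_m$, $B_m$ and $m$. Moreover,
$$
(\widetilde{A'_p})^m\subseteq\widetilde{(A'_p)^m}\subseteq\widetilde{A'_{pm}},
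$$
and similarly for $\bbB'$. By \eqref{eqGp} and Proposition \ref{prop_T}, $\lim_pG_p/p^d$ is given by \eqref{eqhomog} with $\bbA'$ and $\bbB'$ in place of $\bbA$ and $\bbB$. The last assertion of that proposition shows that this substitution does not change \eqref{eqhomog}. Thus the limit in \eqref{L} equals $\lim_pG_p/p^d=G$.
\end{proof}

\begin{example}\label{ex_noLG}
Case (a) applies to $J_n=x^{n+1}(x,y^{2^n})\subset k[[x,y]]$. Case (b) applies to $J_n=w^{n+1}(w,x-y^n,x^n)\subset k[w,x,y]_{(w,x,y)}$. Neither family satisfies \eqref{LG}, because $x^{n+1}y^{2^n}$ and $w^{n+1}y^{n^2}$, respectively, do not lie in $\mm J_n$.
\end{example}

Cutting by general elements reduces a whole range of types to the case of curves.

\begin{theorem}\label{thm_types}
Assume Setup \ref{setup}, with no condition on $N(\hat R)$. If $\delta=(d_0,\dd)$ is a type with $d_0\ge s-1$, then $e_\delta(\II\mid\JJ)$ is finite and \eqref{M} holds for $\delta$.
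\end{theorem}
\begin{proof}
We verify \eqref{eqtail}. If $s\le1$, it holds in each $d$-dimensional domain $\hat R/\fp$ by Theorem \ref{thm_untruncated}(a) and Corollary \ref{cor_tail}. So it holds in $R$, by \eqref{assoc}.

In general, we may assume that $k$ is uncountable. Put $q=\lceil\eps p\rceil$. By Lemma \ref{lem_deg} and \eqref{assoc},
$$
\tau_\delta(p,\eps)\le(ap)^{d_0}\,e_{(0,d_0,\dd)}\big(\mm^{ap}+\fa^q\mid\mm,J(1)_p,\dots,J(r)_p\big).
$$
Let $R'$ be the quotient of $R$ by $d_0$ general elements of $\mm$. Then $\dim R'=d-d_0$ and $\dim R'/\fa R'=\max\{s-d_0,0\}$, which is at most $1$ and less than $d-d_0$. As $k$ is uncountable, these elements can be chosen to be superficial for the displayed ideals, simultaneously for all pairs $(p,q)$ \cite[Lemma 1.5]{TV}.

By \cite[Lemma 1.3]{TV}, passing to $R'$ replaces the Hilbert polynomial by its $d_0$-th difference in the variable attached to $\mm$. So the mixed multiplicity on the right is the number $\tau_{(0,\dd)}(p,\eps)$ for the families $\{\mm^{an}R'\}$ and $\JJ(i)R'$ in $R'$. The case $s\le1$, applied to $R'$, finishes the proof.
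\end{proof}

\section{Sharpness}\label{sec_sharp}

Throughout this section $r=1$, $I_n=\mm^n$ and $\JJ=\{J_n\}$.

\subsection{The dimension of the support and uniform linear growth}

\begin{proposition}\label{prop_sharp}
Let $R$ be analytically irreducible, and let $\fb\ne0$ be an ideal with $s=\dim R/\fb\ge2$. There is a filtration with $\sqrt{J_n}=\sqrt\fb$ for $n\ge1$ such that each of the sequences
$$
\lambda(J_n/\mm^nJ_n)/n^d\qquad\text{and}\qquad e_{(d_0,d_1)}(\mm^n\mid J_n)/n^d\quad(d_0\le s-2)
$$
has finite lower limit and infinite upper limit.
\end{proposition}
\begin{proof}
Put $J_n=\fb^{n+1}(\fb+\mm^{N_n})$. Since $\fb^{n+2}\subseteq J_n\subseteq\fb^{n+1}$, this is a filtration for any integers $N_n\ge0$. Take $N_n=0$ for odd $n$. Then all the sequences are bounded along the odd integers. It suffices to show that, for fixed $n$, each numerator tends to infinity with $N=N_n$.

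The module $M=\fb^{n+1}/\fb^{n+2}$ has dimension $s\ge2$, and
$$
\lambda(J_n/\mm^nJ_n)\ge\lambda(\mm^NM/\mm^{N+1}M)\longrightarrow\infty.
$$

Next put $L_N=\fb+\mm^N$. By Lemma \ref{lem_deg}, $e_{(d_0,d_1)}(\mm^n\mid J_n)\ge e_{(d_0,d_1)}(\mm\mid L_N)$. Pass to a complete flat extension with uncountable residue field, and let $R'$ be its quotient by $d_0+1$ general elements of the maximal ideal. By Lemma \ref{lem_deg}(ii) and \cite[Corollary 1.6]{TV}, the last number is the multiplicity $e(L_NR')$, for all $N$.

The ring $R'$ is complete and equidimensional, and $\dim R'/\fb R'\ge s-d_0-1\ge1$. If the non-decreasing integers $e(L_NR')$ were bounded, then by Rees's theorem \cite[Theorem 11.3.1]{HS} the ideals $L_NR'$ would have the same integral closure for all $N\gg0$. This is false modulo a one-dimensional prime containing $\fb R'$.
\end{proof}

\begin{proposition}\label{prop_LG}
In $R=\CC[[w,x_1,x_2,x_3,z_1,z_2]]$, put $J_n=w^{n+1}L_{2^n}$ for $n\ge1$, where
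$$
L_N=\big(w,\ x_1x_2,\ x_1x_3,\ x_2x_3,\ x_1(x_1-z_1^N),\ x_2(x_2-z_2^N),\ x_3^2\big).
$$
This filtration satisfies \eqref{LG}, so its mixed multiplicities are finite. However, $e_{(0,5)}(\mm^p\mid J_p)\ge2^p$.
\end{proposition}
\begin{proof}
It is a filtration because $(w^{n+2})\subseteq J_n\subseteq(w^{n+1})$. For $N\ge2$, the initial forms of the generators of $L_N$ generate $(w)+(x_1,x_2,x_3)^2$. Their syzygies lift, because
$$
x_j\cdot x_i(x_i-z_i^N)=(x_i-z_i^N)\cdot x_ix_j.
$$
So the generators form a standard basis, and $L_N\cap\mm^{j+2}\subseteq\mm^jL_N$ for all $j$. This gives \eqref{LG} with $c=n_0+n_1+3$.

Let $N=2^p$, and let $v\in\mathcal V$ be the monomial valuation with weights $(2N,N,N,N,1,1)$. All the generators of $L_N$ are homogeneous of weight $2N$, and the first six are algebraically independent. So the morphism they define on the divisor of $v$ is generically finite. It is invariant under $z_1\mapsto\zeta z_1$ with $\zeta^N=1$, so its degree is at least $N$. Hence $\deg_v(J_p^{[5]})=\deg_v(L_N^{[5]})\ge N$, and Lemma \ref{lem_deg}(i) applies.
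\end{proof}

\subsection{Symbolic powers}
In this subsection $(s,t)$ denotes a bidegree. Let $x$ and $y$ be triples of variables, let $E=V(\phi)\subset\PP^2_\CC$ be a smooth cubic, and let $X=E\times E\subset\PP^2\times\PP^2$, with diagonal $\Delta$. The divisor $3\Delta$ is base point free, being the pull-back of a divisor of degree three under the difference map. So the system $|\OO_X(3,3)+3\Delta|$ contains a smooth irreducible curve $W$. Let $\fw\subset\CC[x,y]$ be its bihomogeneous prime ideal.

\begin{lemma}\label{lem_surface}
Let $n\ge1$ and $(s,t)=(4n+\sigma,4n+\tau)$. The image of $[\fw^{(n)}]_{(s,t)}$ modulo $(\phi(x),\phi(y))$ is zero unless $\sigma,\tau>0$ and $\sigma\tau\ge n^2$. If $\sigma>0$ and $\sigma\tau>n^2$, it has dimension $9(\sigma\tau-n^2)$.
\end{lemma}
\begin{proof}
We have $[\fw^{(n)}]_{(s,t)}=H^0(\mathcal I_W^n(s,t))$, and its image lies in $H^0(X,L)$, where $L=\OO_X(s,t)-nW$. Let $f_1,f_2$ be the classes of the fibers of the two projections, and put $P=\Delta-f_1-f_2$. Then $Pf_i=0$, $P^2=-2$ and
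$$
L\equiv3(\sigma f_1+\tau f_2-nP),\qquad L^2=18(\sigma\tau-n^2).
$$
Effective divisors on an abelian surface are nef, which proves the first claim. Under the hypothesis of the second, $L$ is ample and $h^0(L)=9(\sigma\tau-n^2)$. We must show that its sections lift.

Put $\mathcal F^j=\mathcal I_X^j\mathcal I_W^{n-j}$. For $0\le j<n$, the sheaf $(\mathcal F^j/\mathcal F^{j+1})(s,t)$ is the direct sum of the line bundles
$$
L+i\big(W-\OO_X(3,0)\big)+(j-i)\big(W-\OO_X(0,3)\big),\qquad0\le i\le j.
$$
These are ample on $X$, so they have no $H^1$. Also, $\mathcal F^n=\mathcal I_X^n$ is resolved by direct sums of line bundles $\OO(-3i,-3i')$ with $i,i'\le n$. As $s,t\ge3n$, we get $H^1(\mathcal F^n(s,t))=0$. Hence $H^1(\mathcal F^1(s,t))=0$, as required.
\end{proof}

We multiply these dimensions by taking a Segre product, and then return to a polynomial ring by a general projection. Fix $g\ge8$, and define
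$$
T=\bigoplus_t\CC[y]_t\otimes\CC[z_1,\dots,z_g]_t,\qquad S=T[x].
$$
The ring $T$ is a normal domain of dimension $g+2$. Let $\fq\subset T$ be the prime of $E\times\PP^{g-1}$, and let $\fQ\subset S$ be the prime of $W\times\PP^{g-1}$. Then $\fQ\cap T=\fq$ and $[\fQ^{(n)}]_{(s,t)}=[\fw^{(n)}]_{(s,t)}\otimes\CC[z]_t$.

Let $A\subset T$ be the Noether normalization generated by $g+2$ general linear forms. The projection $\PP^2\times\PP^{g-1}\to\PP^{g+1}$ maps $E\times\PP^{g-1}$ birationally onto a hypersurface $V(\psi)$, and it is unramified at the generic point of $E\times\PP^{g-1}$. Thus the discrete valuation rings $A_{(\psi)}\subseteq T_\fq$ have the same uniformizer and the same residue field. Put
$$
R_0=A[x],\qquad\fP=\fQ\cap R_0,\qquad\fX=(\phi(x),\psi)=(\phi(x),\fq)S\cap R_0.
$$
Then $R_0$ is a bigraded polynomial ring in $d=g+5$ variables, and $\fP$ and $\fX$ are bihomogeneous primes of heights three and two.

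\begin{lemma}\label{lem_project}
There is an integer $\gamma_0\ge0$ such that the following hold for all $n\ge1$.
\begin{enumerate}
\item[(i)] If $u\in\fP^{(n)}\setminus\fX$ has bidegree $(4n+\sigma,4n+\tau)$, then $\sigma,\tau>0$ and $\sigma\tau\ge n^2$.
\item[(ii)] If $\sigma>0$ and $\sigma\tau>n^2$, then the image of $[\fP^{(n)}]_{(4n+\sigma,\,4n+\tau+\gamma_0n)}$ in $R_0/\fX$ has dimension at least $(\sigma\tau-n^2)\tau^{g-1}/(g-1)!$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $A_{(\psi)}/(\psi^n)\cong T_\fq/\fq^nT_\fq$. Adjoining $x$ and localizing shows that $\fP^{(n)}=\fQ^{(n)}\cap R_0$. So (i) follows from Lemma \ref{lem_surface}.

Choose a homogeneous $\gamma\in T\setminus\fq$ with $\gamma\fq\subseteq\psi T$, and let $\gamma_0=\deg\gamma$. Let $\hat A$ be the completion of $A_{(\psi)}$. Then $T\otimes_A\hat A=\hat A\times T'$, where the first factor is the completion of $T_\fq$ and $\fq T'=T'$. Hence $\gamma$ maps into $\psi T'$. Computing the trace $\operatorname{Tr}\colon T\to A$ on the two factors, we find
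$$
\operatorname{Tr}(\gamma^nu)\equiv\gamma^nu\pmod{\fq^{(n)}}\qquad\text{for all }u\in T.
$$
Extend $u\mapsto\operatorname{Tr}(\gamma^nu)$ to a $\CC[x]$-linear map $S\to R_0$, which has bidegree $(0,\gamma_0n)$. Since $\fq^{(n)}S\subseteq\fQ^{(n)}$, it sends $\fQ^{(n)}$ into $\fP^{(n)}$. Modulo the prime $(\phi(x),\fq)S$ it is multiplication by $\gamma^n$, which is injective. Now (ii) follows from Lemma \ref{lem_surface} and $\dim\CC[z]_t\ge t^{g-1}/(g-1)!$.
\end{proof}

\begin{theorem}\label{thm_symbolic}
Let $R$ be the localization of $R_0$ at the origin, and let $J_n=\fP^{(n)}R$. Then $e_\delta(\II\mid\JJ)=\infty$ for some type $\delta$. Consequently, $e_\delta(\mm^n\mid J_n)/n^d$ and $\lambda(J_n/\mm^nJ_n)/n^d$ tend to infinity.
\end{theorem}
\begin{proof}
Put $n_0=28+\gamma_0+\deg\psi$. Fix an integer $b\ge2$, let $n$ be a positive multiple of $b^2$, and put $e=2n/b^2$. For each pair of integers $(\sigma,\tau)$ with
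$$
n/b\le\sigma<2n/b,\qquad n^2/\sigma+n\le\tau<n^2/\sigma+2n,
$$
choose a maximal set of elements $u\in\fP^{(n)}$ of bidegree $(4n+\sigma,4n+\tau+\gamma_0n)$ that are linearly independent modulo $\fX$. Let $\Sigma$ be the set of all the products $u\,\phi(x)^i\psi^j$ with $0\le i,j<e/2$. It is linearly independent modulo $\fX^e$, because $\operatorname{gr}_\fX R_0$ is a polynomial ring over $R_0/\fX$ in the classes of $\phi(x)$ and $\psi$. Since $\sigma\tau-n^2\ge n^2/b$ and $\tau\ge bn/2$, Lemma \ref{lem_project}(ii) gives
$$
\#\Sigma\ge\frac nb\cdot n\cdot\frac{n^2}b\cdot\frac{(bn/2)^{g-1}}{(g-1)!}\cdot\Big(\frac n{b^2}\Big)^2=\frac{b^{g-7}}{2^{g-1}(g-1)!}\,n^d.
$$
The bidegree $(s,t)$ of an element of $\Sigma$ satisfies
\begin{equation}\label{eqbideg}
s\le4n+\sigma+3n/b^2\le6n,\qquad t\le n^2/\sigma+(6+\gamma_0+\deg\psi)n.
\end{equation}

We claim that $[\mm^{n_0n}\fP^{(n)}]_{(s,t)}\subseteq\fX^e$ for these bidegrees. Otherwise there is an element $u'\in\fP^{(n)}\setminus\fX^e$ of bidegree $(s',t')$ with $s'\le s$ and $s'+t'\le s+t-n_0n$. By \eqref{eqbideg}, $t'\le n^2/\sigma-16n$. On the other hand, $\fX$ is a complete intersection, so $\fX^e=\fX^{(e)}$. By the Zariski--Nagata theorem, some partial derivative of $u'$ of order less than $e$ lies in $\fP^{(n-e)}\setminus\fX$. Lemma \ref{lem_project}(i) then gives
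$$
t'\ge\frac{(n-e)^2}{s-4(n-e)}\ge\frac{n^2(1-4/b)}{\sigma+11n/b^2}\ge\frac{n^2}\sigma\Big(1-\frac{15}b\Big)\ge\frac{n^2}\sigma-15n,
$$
where we used $\sigma\ge n/b$. This contradiction proves the claim.

By \eqref{eqbideg}, the elements of $\Sigma$ have total degree less than $cn$, where $c=b+n_0$. All the ideals involved are bihomogeneous, so the claim shows that $\Sigma$ is linearly independent modulo $\mm^{n_0n}\fP^{(n)}+\mm^{cn}$. By Theorem \ref{thm_poly},
$$
G(n_0,1)\ge V_c(n_0,1)\ge\frac{b^{g-7}}{2^{g-1}(g-1)!}.
$$
As $b$ is arbitrary and $g\ge8$, some coefficient of $G$ is infinite. Hence $G(1,1)=\infty$, and the last assertions follow from Corollary \ref{cor_tail} and Theorem \ref{thm_poly}.
\end{proof}

\end{document}
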